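\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\inv}{^{-1}}
\newcommand{\at}{\,|\,}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\title[Motivic $\pi_1$ and finite multiple zeta values]{Motivic fundamental groups and two conjectures\\ on finite multiple zeta values}
\author{Claude}
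\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove a conjecture of M.~Kaneko, T.~Murakami and A.~Yoshihara: a multiple harmonic sum over the half range $0<m<p/2$, all of whose exponents are at least $2$, is congruent modulo $p$ to a rational combination of finite multiple zeta values. We prove the corresponding statement modulo every power of $p$. The proof realizes these sums in a subquotient of the motivic fundamental group of $\PP^1-\{0,\pm1,\infty\}$ that is unramified at $2$.

Our second result concerns the depth filtration. We prove the parity theorem for finite multiple zeta values of lengths $5$ and $6$, extending a theorem of H.~Bachmann and Risan. As a consequence, the prediction of the Kaneko--Zagier conjecture for the depth filtration on multiple zeta values holds in depths $d\leq4$ and in all weights. We do not prove it for $d\geq5$.
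\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper we study two conjectures about which multiple harmonic sums can be expressed through which others. We prove the first in full, and the second in its first two open cases.

\subsubsection*{Motivation} An \emph{index} is a sequence $\bk=(k_1,\dots,k_r)$ of positive integers. Its \emph{weight} is $|\bk|=k_1+\dots+k_r$ and its \emph{length} is $r$. For a prime $p$, put
\[
\zeta_p(\bk)=\sum_{0<m_1<\dots<m_r<p}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.
\]
The residues of these numbers define the \emph{finite multiple zeta value}
\[
\zeta_\AAA(\bk)=(\zeta_p(\bk)\bmod p)_p\;\in\;\AAA=\prod_p\ZZ/p\ZZ\Big/\bigoplus_p\ZZ/p\ZZ.
\]
Let $\ZZZ_\AAA$ be their $\QQ$-span, and let $\ZZZ$ be the algebra of real multiple zeta values. M.~Kaneko and D.~Zagier \cite{KZ} conjectured that there is an isomorphism $\ZZZ_\AAA\to\ZZZ/\zeta(2)\ZZZ$ sending $\zeta_\AAA(\bk)$ to the \emph{symmetric multiple zeta value}
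\begin{equation}
\zeta_\SSS(\bk)=\sum_{i=0}^r(-1)^{k_{i+1}+\dots+k_r}\zeta(k_1,\dots,k_i)\,\zeta(k_r,\dots,k_{i+1})\mod\zeta(2),
\label{eqn:symmetric}
\end{equation}
where divergent values are regularized. This conjecture involves questions of transcendence. However, it and its variants also predict families of identities, and these are our subject.

\subsubsection*{Half-range sums} M.~Kaneko, T.~Murakami and A.~Yoshihara \cite{KMY} introduced the sums
\[
\zeta^{(2)}_p(\bk)=\sum_{0<m_1<\dots<m_r<p/2}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
and their classes $\zeta^{(2)}_\AAA(\bk)\in\AAA$, the finite multiple zeta values of level two. In general these are not expected to lie in $\ZZZ_\AAA$: for example, $\zeta_\AAA^{(2)}(1)$ is $-2$ times the Fermat quotient $(2^{p-1}-1)/p$. On the other hand, $\zeta^{(2)}_\AAA(3)=-2\zeta_\AAA(1,2)$. They conjectured that
\begin{equation}
\zeta^{(2)}_\AAA(k_1,\dots,k_r)\in\ZZZ_\AAA\qquad\text{whenever }k_1,\dots,k_r\geq2.
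\label{eqn:kmy}
\end{equation}
In \S\ref{sec:half} (Theorem~\ref{thm:half}) we prove (\ref{eqn:kmy}) for all such indices, together with its lift modulo $p^n$ for every $n$.

A further conjecture of \cite{KMY} is that the $\zeta^{(2)}_\AAA(\bk)$ with all $k_i$ odd and at least $3$ form a basis of $\ZZZ_\AAA$. We do not prove this. We show that their span contains every finite multiple zeta value of length at most $4$ (Theorem~\ref{thm:odd}).

\subsubsection*{The depth filtration} The Kaneko--Zagier isomorphism is expected to take the values of length at most $d+1$ onto the multiple zeta values of depth at most $d$. This requires the equality
\begin{equation}
\big\langle\zeta_\SSS(\bk):\text{length}\leq d+1\big\rangle_\QQ=\big\langle\zeta(\bk):\text{length}\leq d\big\rangle_\QQ\qquad\text{in }\ZZZ/\zeta(2)\ZZZ.
\label{eqn:kz_depth}
\end{equation}
S.~Yasuda \cite{Yasuda} proved that the symmetric values span $\ZZZ/\zeta(2)\ZZZ$. S.~Seki \cite{Seki} gives a proof that the Kaneko--Zagier conjecture follows from the dimension and direct sum conjectures, except for the assertion about depth, which is left open there.

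The difficulty in (\ref{eqn:kz_depth}) comes from products. A product of two values of depths $d_1$ and $d_2$ has depth $d_1+d_2$, but the product of their symmetric representatives has length $d_1+d_2+2$, which is one too many. In \S\ref{sec:products} (Theorem~\ref{thm:products}) we show that a product of total length $r\leq6$ always reduces to length $r-1$. This gives the \emph{parity theorem}: for $r\leq6$, a finite multiple zeta value of length $r$ and weight $\equiv r\pmod 2$ is a linear combination of shorter ones. It also gives (\ref{eqn:kz_depth}) for $d\leq4$ (Theorem~\ref{thm:depth}). The cases $d\geq5$ are not settled here.

\subsubsection*{The main constructions} For (\ref{eqn:kmy}), we consider connections on $\PP^1-\{0,\pm1,\infty\}$ whose residues at $1$ and $-1$ agree up to a first-order perturbation and have square zero. This defines a subquotient of the motivic fundamental group on which the generator dual to $\log2$ acts trivially. The half-range sums are matrix coefficients of the Frobenius on this subquotient.

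For the products, we apply one linear shuffle relation to the antipode identity. The result is a functional equation in two base points $z,t$ and $r-1$ further variables. We solve it by making these variables collide, first at one end of the sequence and then at the other.

These constructions build on the following earlier work:
\begin{enumerate}
\item \emph{Galois descent:} T.~Murakami \cite{Murakami} proved that Hoffman's multiple $t$-values with all entries at least $2$ are multiple zeta values, using the coaction criterion of C.~Glanois \cite{Glanois}. The statement (\ref{eqn:kmy}) is the finite counterpart of his theorem.
\item \emph{Finite periods:} The passage from motivic identities to congruences is due to K.~Akagi, M.~Hirose and S.~Yasuda, and to J.~Rosen \cite{Rosen}. It rests on theorems of D.~Jarossay \cite{Jarossay} and A.~Chatzistamatiou \cite{Chatz}.
\item \emph{Length four:} H.~Bachmann and Risan \cite{BR} proved the parity theorem for $r\leq4$, which gives (\ref{eqn:kz_depth}) for $d\leq2$; see also K.~Kina \cite{Kina}. The idea of eliminating products by a linear shuffle with an index of length one is taken from \cite{BR}.
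\end{enumerate}

\subsubsection*{Structure}

In \S\ref{sec:background} we recall the relations among finite multiple zeta values and their description by the motivic Galois group.

In \S\ref{sec:half} we construct the unramified subquotient and prove (\ref{eqn:kmy}).

In \S\ref{sec:products} we prove the theorem on products. This section is elementary and depends only on \S\ref{sec:elementary}.

In \S\ref{sec:applications} we deduce the results on (\ref{eqn:kz_depth}) and on odd indices.

\section{Finite and motivic multiple zeta values}
\label{sec:background}

\subsection{Elementary point of view: Relations among harmonic sums}
\label{sec:elementary}

\subsubsection{The formal algebra}

Let $\FFF$ be the algebra of formal finite multiple zeta values (\cite{KZ}; \cite{BR}, \S3). It is spanned over $\QQ$ by symbols $\zeta_\FFF(\bk)$, which multiply by the stuffle product, modulo the ideal generated by the \emph{linear shuffle relations}
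\begin{equation}
\zeta_\FFF(\bk\sh\bl)=(-1)^{|\bl|}\zeta_\FFF(\bk,\overline\bl).
\label{eqn:linear_shuffle}
\end{equation}
Here $\overline\bl$ is the reversed index. Taking $\bk$ empty gives the reversal relation $\zeta_\FFF(\overline\bl)=(-1)^{|\bl|}\zeta_\FFF(\bl)$. Both $\zeta_\AAA$ and $\zeta_\SSS$ define algebra homomorphisms on $\FFF$. The algebra $\FFF$ is graded by weight. It is filtered by the spans $\FFF_r$ of the symbols of length at most $r$.

In low length one has (\cite{BR}, \S3)
\begin{equation}
\zeta_\FFF(a)=0,\qquad\zeta_\FFF(a,b)=(-1)^b\binom{a+b}{a}Z_{a+b},
\label{eqn:low_length}
\end{equation}
where the element $Z_k\in\FFF$ vanishes for even $k$. We also use the antipode identity of the stuffle algebra: for $r>0$,
\begin{equation}
\sum_{i=0}^r(-1)^i\zeta_\FFF(k_1,\dots,k_i)\,\zeta^\star_\FFF(k_r,\dots,k_{i+1})=0.
\label{eqn:antipode}
\end{equation}
As usual, $\zeta^\star_\FFF$ is the sum of $\zeta_\FFF$ over all ways to replace some of the commas by plus signs.

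\subsubsection{Generating series}

Define
\[
f_r(y_1,\dots,y_r)=\sum_{k_1,\dots,k_r\geq1}\zeta_\FFF(k_1,\dots,k_r)\,y_1^{k_1-1}\cdots y_r^{k_r-1}.
\]
By (\ref{eqn:low_length}), $f_1=0$ and
\[
f_2=\sum_{k\geq3\text{ odd}}Z_k\,s_k,\qquad s_k(y_1,y_2)=\frac{(y_1-y_2)^k-y_1^k+y_2^k}{y_1y_2}.
\]
For a function $a$ of $n+1$ variables, put
\begin{equation}
(\Sh a)(y_1,\dots,y_n;z,t)=\sum_{i=0}^{n+1}a(y_1-z,\dots,y_i-z,\;y_i-t,\dots,y_n-t),
\label{eqn:def_sh}
\end{equation}
where $y_0=z$ and $y_{n+1}=t$. The first group of arguments is empty for $i=0$, and the second for $i=n+1$.

This operator has a simple meaning. Regard $a(v_1,\dots,v_{n+1})$ as a function of the \emph{increments}
\[
v_1,\quad v_2-v_1,\quad\dots,\quad v_{n+1}-v_n,\quad-v_{n+1},
\]
whose sum is zero. Then $\Sh a$ is the sum over all insertions of $z-t$ into the sequence $y_1-z,\,y_2-y_1,\,\dots,\,t-y_n$.

\begin{lma}
$\Sh f_{n+1}=0$ for all $n\geq0$.
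\label{lma:sh}
\end{lma}
\begin{proof}
Take the generating series of (\ref{eqn:linear_shuffle}), with variables $y_1-z,\dots,y_n-z$ for $\bk$ and the single variable $z-t$ for $\bl$. The shuffle product of indices shuffles the successive differences of the variables (\cite{IKZ}, \S8). So the left side gives the terms $0\leq i\leq n$ of (\ref{eqn:def_sh}). The right side gives the negative of the term $i=n+1$.
\end{proof}

\subsection{Motivic point of view: The Galois action on $\pi_1$}

\subsubsection{The action}

We recall some facts from \cite{DG}, \S\S1--2 and \S5. Let $U_1$ and $U_2$ be the prounipotent radicals of the de Rham Galois groups of mixed Tate motives over $\ZZ$ and over $\ZZ[1/2]$. The graded Lie algebra $\uu_2$ of $U_2$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$, indexed by their weights. The Lie algebra $\uu_1$ of $U_1$ is its quotient by the ideal generated by $\sigma_1$. Thus $\OOO(U_1)$ is a graded subalgebra of $\OOO(U_2)$.

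The group $U_2$ acts on the de Rham fundamental group of $\PP^1-\{0,\pm1,\infty\}$ with its tangential base point at $0$. Hence it acts by automorphisms on the completed group algebra $T=\QQ\langle\!\langle e_0,e_+,e_-\rangle\!\rangle$. The action has the form
\begin{equation}
g(e_0)=e_0,\qquad g(e_\pm)=\Phi_\pm\inv e_\pm\Phi_\pm.
\label{eqn:action}
\end{equation}
The series $\Phi_\pm$ depend on $g$. They are group-like, have no linear term in $e_0$, and are exchanged by the involution $e_+\leftrightarrow e_-$. Correspondingly, $\sigma\in\uu_2$ acts by a derivation with $\sigma(e_0)=0$ and $\sigma(e_\pm)=[e_\pm,\psi_\pm]$. We write $A[w]$ for the coefficient of a word $w$ in a series $A$.

Setting $e_-=0$ and $e_+=e_1$ gives the action for $\PP^1-\{0,1,\infty\}$, which factors through $U_1$. It also preserves the conjugacy class of $e_0+e_1$.

\subsubsection{Symmetric values}

For a nonempty index $\bk$ and $j\geq0$, define a function of weight $|\bk|+j$ on $U_1$ by
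\[
S_j(\bk):g\mapsto(-1)^r\,g(e_1)\big[e_0^je_1e_0^{k_r-1}e_1\cdots e_0^{k_1-1}e_1\big].
\]
Up to sign, $S_0(\bk)$ is the motivic version of (\ref{eqn:symmetric}). By F.~Brown's theorem \cite{Brown}, $\OOO(U_1)$ is the algebra of motivic multiple zeta values modulo $\zeta^\mm(2)$. These satisfy the regularized double shuffle relations (see \cite{Furusho}). Yasuda's theorem, and the fact that the symmetric values satisfy the relations of $\FFF$, are consequences of these relations alone (\cite{Yasuda}; \cite{BR}, \S3). So we have:

\begin{thm}[Yasuda, Brown]
The motivic symmetric values define a surjective homomorphism of graded algebras $\FFF\to\OOO(U_1)$. In particular, the $S_0(\bk)$ span $\OOO(U_1)$ in positive weight.
\label{thm:yasuda}
\end{thm}

\subsubsection{The Frobenius}

For an odd prime $p$, the unipotent part of the crystalline Frobenius is an element $F_p\in U_2(\QQ_p)$; see \cite{Yamashita,CU}. We normalize it so that the coefficients of its series $\Phi_\pm$ are Deligne's $p$-adic multiple zeta values of level two.

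\begin{thm}
Let $p$ be an odd prime.
\begin{enumerate}[(a)]
\item {\rm(Jarossay \cite{Jarossay})} For an index $\bk$ and signs $\xi_1,\dots,\xi_{r+1}$,
\begin{multline*}
p^{|\bk|}\sum_{0<n_1<\dots<n_r<p}\frac{\xi_1^{n_1}\xi_2^{n_2-n_1}\cdots\xi_{r+1}^{p-n_r}}{n_1^{k_1}\cdots n_r^{k_r}}\\
=(-1)^r\sum_{j\geq0}F_p(e_+-e_-)\big[e_0^je_{\xi_{r+1}}e_0^{k_r-1}e_{\xi_r}\cdots e_0^{k_1-1}e_{\xi_1}\big].
\end{multline*}
\item {\rm(Chatzistamatiou \cite{Chatz})} For $g=F_p$ and a word $w$ with $m$ letters, $\Phi_\pm[w]\in\sum_{n\geq m}\frac{p^n}{n!}\ZZ_p$.
\end{enumerate}
\label{thm:frobenius}
\end{thm}

It follows from (b) that
\begin{equation}
v_p\big(F_p(e_\pm)[w]\big)\geq\min(m,p-1)\qquad\text{if $w$ has $m+1$ letters.}
\label{eqn:valuation}
\end{equation}
Taking all the signs in (a) equal to $+1$, we get
\begin{equation}
p^{|\bk|}\zeta_p(\bk)=\sum_{j\geq0}S_j(\bk)(F_p).
\label{eqn:full_range}
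\end{equation}

\section{Half-range sums}
\label{sec:half}

\subsection{An unramified subquotient of the fundamental group}

\subsubsection{Definitions}

Introduce new generators $\eta,\theta$ of $T$ by
\[
e_\pm=\eta\pm\theta.
\]
The involution $e_+\leftrightarrow e_-$ becomes $\theta\mapsto-\theta$. Let $\mm\subset T$ be the closed ideal generated by $\theta$. Since the involution exchanges $\Phi_+$ and $\Phi_-$, we can write
\[
\Phi_\pm\equiv(1\pm\delta)\Phi\pmod{\mm^2},
\]
where $\Phi$ is a series in $e_0,\eta$, and every word of $\delta$ contains $\theta$ exactly once. Then (\ref{eqn:action}) gives
\begin{equation}
g(\eta)\equiv\Phi\inv\eta\,\Phi,\qquad g(\theta)\equiv\Phi\inv\big(\theta+[\eta,\delta]\big)\Phi\pmod{\mm^2}.
\label{eqn:first_order}
\end{equation}
In particular, $U_2$ acts on $\mm/\mm^2$. A topological basis of this space is formed by the words $u\theta v$, where $u$ and $v$ are words in $e_0,\eta$.

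Let $J\subset\mm/\mm^2$ be the closed span of the words $u\theta v$ of the following three types:
\begin{enumerate}[(1)]
\item $u$ contains $\eta$;
\item $v$ contains two adjacent letters $\eta$;
\item $v$ begins with $\eta$.
\end{enumerate}
It is stable under left and right multiplication by $e_0$ and $\eta$. Put $M=(\mm/\mm^2)/J$.

\begin{lma}
The subspace $J$ is stable under $U_2$, and the action of $U_2$ on $M$ factors through $U_1$.
\label{lma:unramified}
\end{lma}
\begin{proof}
We have $g(u\theta v)=g(u)g(\theta)g(v)$, and each factor may be computed by (\ref{eqn:first_order}). Consider the three types in turn.
\begin{enumerate}[(1)]
\item If $u$ contains $\eta$, then so does every word of $g(u)$.
\item If $v$ contains $\eta^2$, then so does every word of $g(v)$, because $g(\eta^2)\equiv\Phi\inv\eta^2\Phi$.
\item It is enough to treat the word $\theta\eta$. We have
\[
g(\theta\eta)\equiv\Phi\inv\big(\theta\eta+\eta\delta\eta-\delta\eta^2\big)\Phi.
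\]
The three terms in parentheses consist of words of types (3), (1) and (2), respectively.
\end{enumerate}
So $J$ is stable.

For $\sigma_1$ we have $\psi_\pm=\alpha\eta\pm\beta\theta$ with $\alpha,\beta\in\QQ$. Therefore
\[
\sigma_1(e_0)=\sigma_1(\eta)=0,\qquad\sigma_1(\theta)=(\alpha-\beta)(\theta\eta-\eta\theta).
\]
Both $\theta\eta$ and $\eta\theta$ lie in $J$, so $\sigma_1$ acts by zero on $M$. Hence so does the ideal it generates.
\end{proof}

\subsubsection{Matrix coefficients}

For a nonempty index $\bk$ and $j\geq0$, define a function of weight $|\bk|+j$ on $U_2$ by
\[
H_j(\bk):g\mapsto(-1)^r2^{|\bk|-r}\,g(\theta)\big[e_0^j\theta e_0^{k_r-1}\eta\cdots e_0^{k_1-1}\eta\big].
\]

\begin{lma}
\begin{enumerate}[(a)]
\item For every odd prime $p$, we have $p^{|\bk|}\zeta^{(2)}_p(\bk)=\sum_{j\geq0}H_j(\bk)(F_p)$.
\item If all $k_i\geq2$, then $H_j(\bk)\in\OOO(U_1)$ for all $j$.
\end{enumerate}
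\label{lma:coefficients}
\end{lma}
\begin{proof}
(a) Multiply the identity of Theorem~\ref{thm:frobenius}(a) by $\xi_{r+1}$ and sum over all choices of signs. On the left, only the terms with all $n_i$ even survive. Writing $n_i=2m_i$, we get $2^{r+1-|\bk|}p^{|\bk|}\zeta_p^{(2)}(\bk)$.

On the right, substitute $e_\pm=\eta\pm\theta$. The sum over $\xi_i$, for $i\leq r$, extracts the letter $\eta$, and the signed sum over $\xi_{r+1}$ extracts $\theta$. Since $e_+-e_-=2\theta$, the identity follows.

(b) If all $k_i\geq2$, the word defining $H_j(\bk)$ is of none of the types (1)--(3). So $H_j(\bk)$ is a matrix coefficient of $M$, and Lemma~\ref{lma:unramified} applies.
\end{proof}

\subsection{The congruences}

The following consequence of Theorems~\ref{thm:yasuda} and~\ref{thm:frobenius} is known (cf.\ \cite{Rosen}). We include the short proof.

\begin{lma}
Let $f\in\OOO(U_1)$ have weight $m>0$, and let $N>0$. There are $c_\bl\in\QQ$ such that
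\[
f(F_p)\equiv\sum_{m\leq|\bl|<N}c_\bl\,p^{|\bl|}\zeta_p(\bl)\pmod{p^N}
\]
for all but finitely many $p$.
\label{lma:expansion}
\end{lma}
\begin{proof}
By Theorem~\ref{thm:yasuda}, we may assume $f=S_0(\bl)$. If $m\geq N$, then $f(F_p)\equiv0$ for $p>N$ by (\ref{eqn:valuation}). If $m<N$, then (\ref{eqn:valuation}) and (\ref{eqn:full_range}) give, for $p>N$,
\[
f(F_p)\equiv p^m\zeta_p(\bl)-\sum_{0<j<N-m}S_j(\bl)(F_p)\pmod{p^N}.
\]
The functions in the sum have weight greater than $m$, so the lemma follows by descending induction on $m$.
\end{proof}

We arrive at the first main result.

\begin{thm}
Let $\bk$ be a nonempty index with all $k_i\geq2$, and let $n\geq1$. There are rational numbers $c_\bl$, independent of $p$, such that
\[
\zeta_p^{(2)}(\bk)\equiv\sum_{|\bk|\leq|\bl|<|\bk|+n}c_\bl\,p^{|\bl|-|\bk|}\zeta_p(\bl)\pmod{p^n}
\]
for all but finitely many $p$. In particular, $\zeta^{(2)}_\AAA(\bk)$ is a $\QQ$-linear combination of finite multiple zeta values of weight $|\bk|$.
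\label{thm:half}
\end{thm}
\begin{proof}
Put $N=|\bk|+n$. By Lemma~\ref{lma:coefficients}(a) and (\ref{eqn:valuation}), for $p>N$ we have
\[
p^{|\bk|}\zeta_p^{(2)}(\bk)\equiv\sum_{j<n}H_j(\bk)(F_p)\pmod{p^N}.
\]
By Lemma~\ref{lma:coefficients}(b), we may apply Lemma~\ref{lma:expansion} to each term. It remains to divide by $p^{|\bk|}$.
\end{proof}

\section{Products modulo the length filtration}
\label{sec:products}

In this section we work in $\FFF$, and the letter $p$ denotes a length. We use the notation
\[
a(y_1,\dots,y_p\at z)=a(y_1-z,\dots,y_p-z).
\]
For functions $a$ and $b$ of $p$ and $q$ variables, $a\otimes b$ is the function $a(y_1,\dots,y_p)\,b(y_{p+1},\dots,y_{p+q})$.

\subsection{Main properties}

\subsubsection{The product rule}

\begin{lma}
Suppose that $\Sh a=0$ and $\Sh b=0$, and put $n=p+q-1$. Then
\begin{align}
\Sh(a\otimes b)={}&a(y_1,\dots,y_p\at z)\;b(y_p,\dots,y_n\at t)\tag{I}\\
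&-a(y_1,\dots,y_{p-1},t\at z)\;b(y_p,\dots,y_n\at t)\tag{II}\\
&-a(y_1,\dots,y_p\at z)\;b(z,y_{p+1},\dots,y_n\at t).\tag{III}
\end{align}
\label{lma:product_rule}
\end{lma}
\begin{proof}
The term $i=p$ of (\ref{eqn:def_sh}) is (I). The terms $i<p$ have the common factor $b(y_p,\dots,y_n\at t)$. Their other factors are the terms of $(\Sh a)(y_1,\dots,y_{p-1};z,t)$ except the last, so they sum to (II). In the same way, the terms $i>p$ contain the terms of $(\Sh b)(y_{p+1},\dots,y_n;z,t)$ except the first, and sum to (III).
\end{proof}

\subsubsection{Length two}

\begin{lma}
Fix numbers $c\neq t$, and let $k$ range over the odd integers $\geq3$.
\begin{enumerate}[(a)]
\item The polynomial $z\mapsto s_k(c,t\at z)$ has leading term $k(t-c)z^{k-3}$. It is invariant under $z\mapsto c+t-z$.
\item For fixed $z$, the polynomial $y\mapsto s_k(y,c\at z)-s_k(y,t\at z)$ has leading term $\binom k2(c-t)y^{k-3}$.
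\end{enumerate}
In particular, each of the two families is linearly independent.
\label{lma:length_two}
\end{lma}
\begin{proof}
The numerator of $s_k(c,t\at z)$ is $(c-t)^k+(z-c)^k-(z-t)^k$, and the denominator is $(z-c)(z-t)$. This gives (a). For (b), use the expansion $s_k(y_1,y_2)=-ky_1^{k-2}+\binom k2y_1^{k-3}y_2-\cdots$.
\end{proof}

\subsubsection{Length three}

Let $\PPP$ be the space of polynomials $\mu(f_3)$, where $\mu$ is a linear form on $\FFF$ supported in finitely many even weights. These polynomials need not be homogeneous. Every $b\in\PPP$ is odd, and satisfies $b(y_1,y_2,y_3)=b(y_3,y_2,y_1)$ and $\Sh b=0$. It satisfies one more equation, which comes from length four.

\begin{lma}
Let $b=\mu(f_3)\in\PPP$ and $\Gamma=\mu(f_2\otimes f_2)=\sum_{k,l}c_{kl}\,s_k\otimes s_l$. Then
\begin{equation}
\begin{split}
\Sh\Gamma={}&\Big(\frac1{y_1-z}-\frac1{t-z}\Big)b(y_1,y_2,y_3\at t)-\frac{b(z,y_2,y_3\at t)}{y_1-z}\\
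&+\Big(\frac1{y_3-t}-\frac1{z-t}\Big)b(y_1,y_2,y_3\at z)-\frac{b(y_1,y_2,t\at z)}{y_3-t}.
\end{split}
\label{eqn:length_four}
\end{equation}
\end{lma}
\begin{proof}
By (\ref{eqn:low_length}) and the reversal relation, the identity (\ref{eqn:antipode}) in length $4$ and even weight reads
\[
2\zeta_\FFF(k_1,k_2,k_3,k_4)+\sum_{i=1}^3\zeta_\FFF(\dots,k_i+k_{i+1},\dots)=\zeta_\FFF(k_1,k_2)\,\zeta_\FFF(k_3,k_4).
\]
That is, $2\mu(f_4)+Cb=\Gamma$, where
\[
(Cb)(v_1,\dots,v_4)=\sum_{i=1}^3\frac{b(\dots,\widehat{v_{i+1}},\dots)-b(\dots,\widehat{v_i},\dots)}{v_i-v_{i+1}}.
\]
By Lemma~\ref{lma:sh}, $\Sh\Gamma=\Sh Cb$.

Put $h(v)=1/v$, and let $u_1,\dots,u_5$ be the increments of $(v_1,\dots,v_4)$. Regarding $b$ as a function of its four increments, we have
\[
Cb-h\otimes b-b\otimes h=\sum_{i=1}^4\Big(\frac1{u_{i+1}}-\frac1{u_i}\Big)\,b(u_1,\dots,u_i+u_{i+1},\dots,u_5).
\]
Apply $\Sh$ to the right side. The terms in which the inserted increment belongs to the merged pair cancel in pairs, since the coefficient is antisymmetric. The remaining terms with a given merged pair form a multiple of $\Sh b=0$.

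Hence $\Sh\Gamma=\Sh(h\otimes b)+\Sh(b\otimes h)$. Since $\Sh h=0$, Lemma~\ref{lma:product_rule} gives (\ref{eqn:length_four}).
\end{proof}

We need two consequences of this equation.

\begin{lma}
Let $b\in\PPP$.
\begin{enumerate}[(a)]
\item If $b(c,c,t\at z)=-b(t,t,c\at z)$ identically, then $b(c,c,t\at z)=0$ identically.
\item If $b(1,y_2,y_3)=0$ identically, then $b=0$.
\end{enumerate}
\label{lma:length_three}
\end{lma}
\begin{proof}
(a) Set $y_1=y_2=y_3=c$ in (\ref{eqn:length_four}). The left side vanishes by Lemma~\ref{lma:product_rule}, since $s_k(y,y)=0$. The stuffle product with an index of length one gives $b(y,y,y)=0$. What remains is
\[
(c-z)\,b(c,c,t\at z)+(c-t)\,b(c,c,z\at t)=0.
\]
Thus the polynomial $B(c,t,z)=(c-z)(t-z)\,b(c,c,t\at z)$ is symmetric in $t,z$. By assumption it is antisymmetric in $c,t$. The two transpositions generate the symmetric group on three letters and are conjugate in it, so $B=0$.

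(b) The relation $(\Sh b)(1,y;0,t)=0$ reads
\[
b(-t,1-t,y-t)+b(1,1-t,y-t)+b(1,y,y-t)+b(1,y,t)=0.
\]
The last three terms vanish, so $b(v,v+1,v')=0$ identically. As $b$ is odd and invariant under reversal, it vanishes whenever two adjacent arguments differ by $\pm1$.

Let us show that $\Gamma=0$. Set $(y_1,y_2,y_3)=(1,0,\epsilon)$ with $\epsilon=\pm1$. The right side of (\ref{eqn:length_four}) vanishes, so
\[
\sum_{k,l}c_{kl}\Big(s_k(1,0\at z)s_l(0,\epsilon\at t)-s_k(1,t\at z)s_l(0,\epsilon\at t)-s_k(1,0\at z)s_l(z,\epsilon\at t)\Big)=0.
\]
Suppose $\Gamma\neq0$, and let $m$ be the largest value of $k+l$ with $c_{kl}\neq0$. By Lemma~\ref{lma:length_two}(a), the part of total degree $m-5$ in $z,t$ gives
\[
\sum_{k+l=m}c_{kl}\Big(\epsilon\,l\,t^{l-3}s_k(0,t\at z)-k\,z^{k-3}s_l(z,0\at t)\Big)=0.
\]
Subtract the equations for the two values of $\epsilon$ and put $t=1$. We get $\sum_{k+l=m}l\,c_{kl}\,s_k(0,1\at z)=0$, which contradicts Lemma~\ref{lma:length_two}(a).

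So the left side of (\ref{eqn:length_four}) is zero. Now set $y_1=y_2+1$. Only the second term on the right survives, and we get $b(z,y_2,y_3\at t)=0$.
\end{proof}

\subsection{Reduction of products}

\begin{thm}
Let $1\leq r\leq6$.
\begin{enumerate}[(a)]
\item If $\bk$ and $\bl$ are nonempty indices of total length $r$, then $\zeta_\FFF(\bk)\zeta_\FFF(\bl)\in\FFF_{r-1}$.
\item If $\bk$ has length $r$ and $|\bk|\equiv r\pmod2$, then $\zeta_\FFF(\bk)\in\FFF_{r-1}$.
\end{enumerate}
The same statements hold for $\zeta_\AAA$ and for $\zeta_\SSS$.
\label{thm:products}
\end{thm}

For $r\leq4$ this is due to \cite{BR}. The new cases are $r=5$ and $r=6$.

\begin{proof}
We argue by induction on $r$ in the associated graded algebra $\gr\FFF=\bigoplus_p\FFF_p/\FFF_{p-1}$. There the stuffle product becomes the shuffle of the entries of two indices. By (a) in lower length, for $2\leq p<r$ the sum of $f_p$ over the shuffles of two nonempty sets of variables is zero. Consequently, in $\gr\FFF$,
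\begin{equation}
f_p(y,\dots,y)=0,\qquad f_p(y_p,\dots,y_1)=(-1)^{p-1}f_p(y_1,\dots,y_p).
\label{eqn:alternal}
\end{equation}
By (\ref{eqn:alternal}) and the reversal relation, the identity (\ref{eqn:antipode}) in weight $w$ becomes
\begin{equation}
\big(1+(-1)^{w+r}\big)f_r=\sum_{p=2}^{r-2}f_p\otimes f_{r-p}.
\label{eqn:graded_antipode}
\end{equation}
So (a) implies (b). For $r\leq3$, (a) holds because one of the factors has length one.

Now let $4\leq r\leq 6$. Take a linear form $\lambda$ on a homogeneous component of $\FFF_r/\FFF_{r-1}$, and put
\[
T_p=\lambda(f_p\otimes f_{r-p}),\qquad2\leq p\leq r-2.
\]
We must show that these polynomials are zero. Each $T_p$ is a finite sum of tensors whose factors are obtained by applying linear forms on $\gr\FFF$ to $f_p$ and $f_{r-p}$. These factors satisfy (\ref{eqn:alternal}) and are killed by $\Sh$. For the extreme values of $p$ we have
\[
T_2=\sum_ks_k\otimes b_k,\qquad T_{r-2}=\sum_kb_k\otimes s_k,\qquad\text{where }b_k=\lambda(Z_kf_{r-2}).
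\]
By (\ref{eqn:graded_antipode}) and Lemma~\ref{lma:sh},
\begin{equation}
\sum_{p=2}^{r-2}(\Sh T_p)(y_1,\dots,y_{r-1};z,t)=0.
\label{eqn:main}
\end{equation}
We expand each summand into its terms (I), (II), (III) and specialize the variables.

\smallskip
\emph{The first specialization.} Set $y_3=\dots=y_{r-1}=z$. For $p\geq3$, the right factor of each term has all its arguments equal, and vanishes. So does the term (III) for $p=2$. We are left with
\[
\sum_k\big(s_k(y_1,y_2\at z)-s_k(y_1,t\at z)\big)\,b_k(y_2,z,\dots,z\at t)=0.
\]
By Lemma~\ref{lma:length_two}(b) and (\ref{eqn:alternal}), for every $k$ we have identically
\begin{equation}
b_k(y,c,\dots,c)=b_k(c,\dots,c,y)=0.
\label{eqn:first_step}
\end{equation}
For $r=4$ this says that $b_k=0$, as required.

\smallskip
\emph{The case $r=5$.} Set $y_1=y_2=c$ in (\ref{eqn:main}). For $p=3$ the left factors are the $b_k$, and all three terms vanish by (\ref{eqn:first_step}). For $p=2$ only (II) survives. Thus
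\[
\sum_ks_k(c,t\at z)\,b_k(c,y_3,y_4\at t)=0.
\]
By Lemma~\ref{lma:length_two}(a), all $b_k$ are zero. So $T_2=T_3=0$.

\smallskip
\emph{The case $r=6$.} By (b) in length $3$, the space $\FFF_3/\FFF_2$ lies in even weights. So we can write
\[
T_3=\sum_ia_i\otimes a_i',
\]
where $a_i,a_i'\in\PPP$ are homogeneous and the $a'_i$ are linearly independent. By Lemma~\ref{lma:length_three}(b), the restrictions $a_i'(1,y_4,y_5)$ are also linearly independent.

Set $y_1=y_2=y_3=c$ in (\ref{eqn:main}). The summand $p=4$ vanishes by (\ref{eqn:first_step}). For $p=2$ and $p=3$ only (II) survives. Thus
\begin{equation}
\sum_ks_k(c,t\at z)\,b_k(c,c,y_4,y_5\at t)+\sum_ia_i(c,c,t\at z)\,a_i'(c,y_4,y_5\at t)=0.
\label{eqn:second_step}
\end{equation}
The first sum is invariant under $z\mapsto c+t-z$, hence so is the second. Taking $c=1$ and $t=0$, we find that $a_i(1,1,0\at z)=a_i(1,1,0\at1-z)$ for every $i$. Since $a_i$ is homogeneous of odd degree, this gives
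\[
a_i(c,c,t\at z)=a_i(c,c,t\at c+t-z)=-a_i(t,t,c\at z).
\]
By Lemma~\ref{lma:length_three}(a), $a_i$ vanishes when its first two arguments are equal. By reversal, it also vanishes when the last two are equal. Now (\ref{eqn:second_step}) and Lemma~\ref{lma:length_two}(a) show that each $b_k$ vanishes when its first two arguments are equal.

Next set only $y_1=y_2=c$ in (\ref{eqn:main}). By what we have just shown, the summands $p=3$ and $p=4$ vanish. We get
\[
\sum_ks_k(c,t\at z)\,b_k(c,y_3,y_4,y_5\at t)=0.
\]
So all $b_k$ are zero, and $T_2=T_4=0$.

The equation (\ref{eqn:main}) now reads $\Sh T_3=0$. Set $y_2=y_3=1$ and $t=0$. The terms (I) and (III) vanish, and (II) gives
\[
\sum_ia_i(y_1,1,0\at z)\,a_i'(1,y_4,y_5)=0.
\]
Hence $a_i(y_1-z,1-z,-z)=0$ for every $i$. A homogeneous polynomial that vanishes on an affine hyperplane missing the origin is zero. So $T_3=0$.
\end{proof}

\subsubsection*{Remark} If (a) holds in all lengths less than $r$, then (\ref{eqn:main}) and (\ref{eqn:first_step}) hold in length $r$ as well. However, for $r\geq7$ the analogue of (\ref{eqn:second_step}) has three or more sums, and the symmetry $z\mapsto c+t-z$ no longer separates them.

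\section{Applications}
\label{sec:applications}

\subsection{The Kaneko--Zagier conjecture: Depth at most four}

Let $D_d\subset\OOO(U_1)$ be the span of the motivic multiple zeta values of depth at most $d$. Let $W_d$ be the span of $1$ and of the $S_0(\bk)$ with $\bk$ of length at most $d+1$.

The inclusion $W_d\subset D_d$ is known (\cite{KZ}). Indeed, by the parity theorem for multiple zeta values (\cite{IKZ}), the sign in (\ref{eqn:symmetric}) may be replaced by $(-1)^{r-i}$ modulo $D_{r-1}$, and the sum then vanishes by the antipode identity. The opposite inclusion modulo products is essentially contained in \cite{Yasuda}. We give a direct proof.

\begin{lma}
For $d\geq1$, we have $D_d=W_d+D_{d-1}+\sum_{0<i<d}D_iD_{d-i}$.
\label{lma:indecomposables}
\end{lma}
\begin{proof}
For $\sigma\in\uu_1$ write $\sigma(e_1)=[e_1,\psi_\sigma]$. The coefficient of a word $w$ in the series $\Phi$ attached to $\exp\sigma$ equals $\psi_\sigma[w]$ plus a sum of products of coefficients of $\psi_\sigma$. In each product, the total number of letters $e_1$ is the same as in $w$. So $D_d$ is spanned by the monomials of total depth at most $d$ in the linear forms $\sigma\mapsto\psi_\sigma[w]$.

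It is therefore enough to prove the following. If $\sigma$ is homogeneous and the lowest-depth part $\psi$ of $\psi_\sigma$ has depth $d$, then the differential of some $S_0(\bk)$ of length $n=d+1$ is nonzero on $\sigma$.

Identify the word $e_0^{m_0}e_1\cdots e_1e_0^{m_j}$ with the monomial $y_0^{m_0}\cdots y_j^{m_j}$. Lie elements of weight at least $2$ then become translation-invariant polynomials. Put $G=\sigma(e_1)$, and let subscripts denote the components of given depth. Since the conjugacy class of $e_0+e_1$ is preserved, $G=[e_0+e_1,\chi]$ for some $\chi$. Subtracting a multiple of a power of $e_0+e_1$, we may assume $\chi_0=0$. Then $\chi_j=0$ for $j<n$, and
\begin{align*}
G_n&=\psi(y_1,\dots,y_n)-\psi(y_0,\dots,y_{n-1})=(y_0-y_n)\chi_n,\\
G_{n+1}&=(y_0-y_{n+1})\chi_{n+1}+\chi_n(y_1,\dots,y_{n+1})-\chi_n(y_0,\dots,y_n).
\end{align*}
Setting $y_0=y_n$ in the first line shows that $\psi$ is cyclically invariant.

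Suppose that all the differentials in question vanish on $\sigma$, that is, $G_{n+1}(0,y_1,\dots,y_n,0)=0$. By translation invariance, $G_{n+1}(z,y_1,\dots,y_n,z)=0$. With $\psi_*=\psi(y_1,\dots,y_n)$, this says
\begin{equation}
(z-y_n)\big(\psi(z,y_2,\dots,y_n)-\psi_*\big)=(z-y_1)\big(\psi(z,y_1,\dots,y_{n-1})-\psi_*\big).
\label{eqn:primitive}
\end{equation}
Write $\psi(z,y_1,\dots,y_d)=\alpha z^m+\beta z^{m-1}+\cdots$ with $\alpha\neq0$. We have $m\geq1$: otherwise $\psi$ would be constant by cyclic invariance, whereas $\psi_\sigma$ contains no power of $e_1$.

The leading terms of (\ref{eqn:primitive}) give $\alpha(y_2,\dots,y_n)=\alpha(y_1,\dots,y_{n-1})$. So $\alpha$ is constant and $\psi$ has degree $m$. A linear form that is invariant under cyclic permutations and translations is zero, so $m\geq2$. The coefficient of $z^m$ in (\ref{eqn:primitive}) now gives $\beta=\alpha(y_1+\dots+y_d)$. Translation invariance then forces $(m+d)\alpha=0$, a contradiction.
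\end{proof}

\begin{thm}
For $d\leq4$ we have $W_d=D_d$. In particular, (\ref{eqn:kz_depth}) holds for $d\leq4$: modulo $\zeta(2)$, every multiple zeta value of depth $d\leq4$ is a $\QQ$-linear combination of symmetric multiple zeta values of the same weight and of length at most $d+1$.
\label{thm:depth}
\end{thm}
\begin{proof}
The case $d=0$ is trivial. By induction and Lemma~\ref{lma:indecomposables}, it is enough to show that $W_iW_{d-i}\subset W_d$ for $0<i<d$. These are products of total length at most $d+2\leq6$. The inclusion is the image of Theorem~\ref{thm:products}(a) under the homomorphism of Theorem~\ref{thm:yasuda}. The last statement follows by applying the period map.
\end{proof}

\subsection{Half-range sums with odd indices}

Call an index \emph{odd} if all its entries are odd and at least $3$. We prove a partial converse to Theorem~\ref{thm:half}. The projection to even monomials used below is the one introduced by Brown \cite{Brown-depth} for totally odd multiple zeta values.

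\begin{thm}
Every finite multiple zeta value of length at most $4$, and every one of length $5$ and odd weight, is a $\QQ$-linear combination of the values $\zeta^{(2)}_\AAA(\bk)$ of the same weight with $\bk$ odd and of length at most $3$.
\label{thm:odd}
\end{thm}
\begin{proof}
Let $a\geq2$ be even. By the distribution relation $\mathrm{Li}_{a+1}(-1)=(2^{-a}-1)\zeta(a+1)$, we can normalize $\sigma_{a+1}$ so that the depth-one part of $\psi_\pm$ is
\[
(\ad e_0)^a\big(2^ae_\pm+(1-2^a)e_\mp\big)=(\ad e_0)^a\big(\eta\pm(2^{a+1}-1)\theta\big).
\]
The words beginning or ending with $e_0$ span a submodule of $M$. In the quotient, identify the word $\theta e_0^{m_1}\eta\cdots e_0^{m_r}\eta$ with $y_1^{m_1}\cdots y_r^{m_r}$; a monomial with a zero exponent is then zero. The derivation $\sigma_{a+1}$ raises the number of letters $\eta$ by at least one. The part that raises it by exactly one sends $f(y_1,\dots,y_{r-1})$ to
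\begin{equation}
-(2^{a+1}-2)\,y_1^af(y_2,\dots,y_r)+\sum_{i=1}^r\big((y_i-y_{i+1})^a-(y_i-y_{i-1})^a\big)f(y_1,\dots,\widehat{y_i},\dots,y_r),
\label{eqn:graded_action}
\end{equation}
where $y_0=y_{r+1}=0$.

Let $V$ be the span of $y^2,y^4,y^6,\dots$. The operator (\ref{eqn:graded_action}) preserves the span of the monomials having an odd exponent. On the quotient by this span we obtain a degree-preserving map
\[
E_r:V\otimes V^{\otimes(r-1)}\to V^{\otimes r},
\]
which sends $y^a\otimes f$ to the class of (\ref{eqn:graded_action}).

Let $f$ be a monomial. In the sum in (\ref{eqn:graded_action}) the terms $y_i^a$ cancel, and the terms not involving $y_i$ are zero. So the absolute values of the coefficients coming from this sum add up to at most
\[
2(r-1)\sum_{0<j<a,\ j\text{ even}}\binom aj=2(r-1)(2^{a-1}-2).
\]
For $r\leq3$ this is less than $2^{a+1}-2$. Hence in each degree the matrix of $E_r$ is strictly diagonally dominant, and $E_1,E_2,E_3$ are bijective.

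Identify $\OOO(U_1)$ with the graded dual of $\QQ\langle\sigma_3,\sigma_5,\dots\rangle$. For odd $\bk$ of length $r$, the function $H_0(\bk)$ lies in $\OOO(U_1)$ and vanishes on products of more than $r$ generators. Its values on products of exactly $r$ generators are, up to nonzero factors, the matrix entries of $E_r\circ(1\otimes E_{r-1})\circ\cdots$. Thus $1$ and the $H_0(\bk)$ with $\bk$ odd of length at most $3$ form a basis of the space of functions vanishing on all products of four or more generators.

This space contains $D_3$, because each generator raises the depth. So it contains $S_0(\bl)$ for all $\bl$ of length at most $4$. Evaluate the resulting identity at $F_p$, divide by $p^{|\bl|}$ and reduce modulo $p$. By (\ref{eqn:valuation}), (\ref{eqn:full_range}) and Lemma~\ref{lma:coefficients}(a), this proves the theorem in length at most $4$. The case of length $5$ and odd weight follows from Theorem~\ref{thm:products}(b).
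\end{proof}

\begin{thebibliography}{KMY}

\bibitem[BR]{BR}
H.~Bachmann and Risan.
\newblock Formal finite multiple zeta values.
\newblock 2026. arXiv:2608.15480.

\bibitem[B1]{Brown}
F.~Brown.
\newblock Mixed Tate motives over $\ZZ$.
\newblock {\em Ann. of Math.}, 175:949--976, 2012.

\bibitem[B2]{Brown-depth}
F.~Brown.
\newblock Depth-graded motivic multiple zeta values.
\newblock {\em Compos. Math.}, 157:529--572, 2021.

\bibitem[C]{Chatz}
A.~Chatzistamatiou.
\newblock On integrality of $p$-adic iterated integrals.
\newblock {\em J. Algebra}, 474:240--270, 2017.

\bibitem[CU]{CU}
A.~Chatzistamatiou and S.~\"Unver.
\newblock On $p$-adic periods for mixed Tate motives over a number field.
\newblock {\em Math. Res. Lett.}, 20:825--844, 2013.

\bibitem[DG]{DG}
P.~Deligne and A.B. Goncharov.
\newblock Groupes fondamentaux motiviques de Tate mixte.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 38:1--56, 2005.

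\bibitem[F]{Furusho}
H.~Furusho.
\newblock Double shuffle relation for associators.
\newblock {\em Ann. of Math.}, 174:341--360, 2011.

\bibitem[G]{Glanois}
C.~Glanois.
\newblock Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ and Galois descents.
\newblock {\em J. Number Theory}, 160:334--384, 2016.

\bibitem[IKZ]{IKZ}
K.~Ihara, M.~Kaneko, and D.~Zagier.
\newblock Derivation and double shuffle relations for multiple zeta values.
\newblock {\em Compos. Math.}, 142:307--338, 2006.

\bibitem[J]{Jarossay}
D.~Jarossay.
\newblock Pro-unipotent harmonic actions and computation of $p$-adic cyclotomic multiple zeta values.
\newblock arXiv:1501.04893.

\bibitem[KMY]{KMY}
M.~Kaneko, T.~Murakami, and A.~Yoshihara.
\newblock On finite multiple zeta values of level two.
\newblock {\em Pure Appl. Math. Q.}, 19, 2023.

\bibitem[KZ]{KZ}
M.~Kaneko and D.~Zagier.
\newblock Finite multiple zeta values.
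\newblock To appear in {\em Adv. Stud. Pure Math.}

\bibitem[K]{Kina}
K.~Kina.
\newblock An explicit expression for MZVs in terms of symmetric MZVs.
\newblock 2026. arXiv:2607.05795.

\bibitem[M]{Murakami}
T.~Murakami.
\newblock On Hoffman's $t$-values of maximal height and generators of multiple zeta values.
\newblock {\em Math. Ann.}, 382:421--458, 2022.

\bibitem[R]{Rosen}
J.~Rosen.
\newblock The completed finite period map and Galois theory of supercongruences.
\newblock {\em Int. Math. Res. Not.}, 2019.

\bibitem[S]{Seki}
S.~Seki.
\newblock On Zhao's conjectural basis for finite multiple zeta values.
\newblock 2026. arXiv:2611.18536.

\bibitem[Y1]{Yamashita}
G.~Yamashita.
\newblock Bounds for the dimensions of $p$-adic multiple $L$-value spaces.
\newblock {\em Doc. Math.}, Extra Vol. Suslin:687--723, 2010.

\bibitem[Y2]{Yasuda}
S.~Yasuda.
\newblock Finite real multiple zeta values generate the whole space $Z$.
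\newblock {\em Int. J. Number Theory}, 12:787--812, 2016.

\end{thebibliography}

\end{document}
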